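# Weak factorization systems on any finite category form a congruence uniform lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Rognerud proved that the weak factorization systems on a finite lattice form a semidistributive, congruence uniform and trim lattice. We prove that on every finite category they form a semidistributive and congruence uniform lattice. No limits or colimits are assumed. The lattice is trim when all endomorphisms are invertible, but not in general. Conversely, every finite congruence uniform lattice is a quotient of a sublattice of such a lattice. For Boolean lattices we also determine the maximal number of lower covers, proving a conjecture of Adamyk et al., and we find the logarithm of the number of weak factorization systems up to an exponentially small relative error.

## 1. Introduction

Let Wfs(𝒞) be the poset of weak factorization systems on a category 𝒞, ordered by inclusion of right classes. A category is *finite* if it has finitely many arrows. Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$. Let $T_n$ and $T'_n$ be the coefficients of $x^n$ and $x^{n-1}$ in $(1+x+x^2)^n$. Recall that $T_n\sim 3^n\sqrt{3/(4\pi n)}$.

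### Previous results

For a finite lattice $P$, Franchere, Ormsby, Osorno, Qin and Waugh [FOOQW] identified Wfs($P$) with the lattice Trs($P$) of transfer systems. The main theorem of Luo and Rognerud [LR] is that this lattice is semidistributive, trim and congruence uniform. Their proofs use pullbacks and pushouts throughout. Fargo, Hazel and Platt [FHP] extended the identification with a lattice of transfer systems to finite posets. For general finite categories we know of no earlier proof even that Wfs(𝒞) is a lattice.

As an application, [LR] studies the maximal number $c_n$ of lower covers of an element of Trs($B_n$), and shows
$$2^{c_n}\le|\mathrm{Trs}(B_n)|\le\Big(1+\frac{3^n-2^n}{c_n}\Big)^{c_n}.$$
Luo and Rognerud gave a lower bound for $c_n$ and asked whether it is exact. Adamyk, Balchin, Barrero, Scheirer, Wisdom and Zapata Castro [ABB+] call $c_n$ the *complexity* of the square-free cyclic group $C_{p_1\cdots p_n}$. They improved the lower bound for even $n\ge8$ and conjectured that their bound is exact. Even granting that conjecture, the logarithms of the two bounds displayed above differ by a factor of order $\log n$.

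### New results

A category is *EI* if every endomorphism is invertible. Examples are posets, orbit categories of finite groups, and fusion systems.

**Theorem A.** *Let 𝒞 be any finite category.*

1. *Wfs(𝒞) is a lattice, and it is semidistributive and congruence uniform.*
2. *If 𝒞 is EI, then Wfs(𝒞) is trim. Its length is the number of isomorphism classes of non-invertible arrows.*

Neither hypothesis can be dropped. Trimness fails for a finite category with five objects, and semidistributivity fails for the chain $\mathbb N\cup\{\infty\}$ (Section 5).

The next theorem is a converse. It shows that congruence uniformity is the strongest property of these lattices that is inherited by sublattices and quotients.

**Theorem B.** *For a finite lattice $K$ the following are equivalent.*

1. *$K$ is congruence uniform.*
2. *$K$ is a quotient of a sublattice of Wfs($B_n$) for some $n$.*
3. *$K$ is a quotient of a sublattice of Wfs(𝒞) for some finite category 𝒞.*

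*Moreover, no nontrivial lattice identity holds in all the lattices Wfs($B_n$).*

By contrast, finite chains give the Tamari lattices, which do satisfy nontrivial identities [SW].

**Theorem C.** *The conjecture of [ABB+] holds:*
$$c_n=\begin{cases}T_n& n\text{ odd},\\ T'_n& n=2,4,6,\\ T_n-\binom n{n/2}& n\ge 8\text{ even}.\end{cases}$$
*Furthermore,*
$$\log_2|\mathrm{Trs}(B_n)|=T_n\Big(1+O\big((\sqrt8/3)^n\big)\Big).$$

The main new tool is Lemma 3.1, a counting argument that replaces the missing pushouts and pullbacks.

## 2. Preliminaries

An arrow $f$ *lifts against* $g$ if, whenever $gu=vf$, there is $h$ with $hf=u$ and $gh=v$. A *weak factorization system* is a pair $(L,R)$ of retract-closed classes of arrows such that:

- every arrow of $L$ lifts against every arrow of $R$;
- every arrow factors as $rl$ with $l\in L$ and $r\in R$.

We use the following standard facts. Each of $L$ and $R$ consists of exactly the arrows having the lifting property with respect to the other. Both are closed under composition, and $L\cap R$ is the class of isomorphisms. The pair $(R,L)$ is a weak factorization system on $\mathcal C^{op}$.

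We write $a=(L_a,R_a)$. An *$a$-factorization* of $f$ is an expression $f=rl$ with $l\in L_a$ and $r\in R_a$.

**Convention.** In Sections 3–5 we write $a\le b$ for $L_a\subseteq L_b$. This reverses the order used in the introduction, which is harmless because all properties in Theorem A are self-dual.

A lattice is *semidistributive* if $c\wedge a=c\wedge b$ implies $c\wedge(a\vee b)=c\wedge a$, and dually. In a finite lattice, $x_*$ denotes the lower cover of a join-irreducible $x$, and $m^*$ the upper cover of a meet-irreducible $m$. We use three known results. For the first two see [FJN, Chapter II] and [Day].

**(F1)** Let $x$ be join-irreducible in a finite semidistributive lattice. There is a greatest element $\kappa(x)$ among the $p$ with $p\ge x_*$ and $p\not\ge x$. The map $\kappa$ is a bijection from join-irreducibles to meet-irreducibles. The element $x$ is least among the $p$ with $p\le\kappa(x)^*$ and $p\not\le\kappa(x)$. We have $x\wedge\kappa(x)=x_*$ and $x\vee\kappa(x)=\kappa(x)^*$.

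**(F2)** For distinct join-irreducibles, write $x\,D\,y$ if there is $p$ with $x\le y\vee p$ and $x\not\le y_*\vee p$. For a finite lattice $K$ the following are equivalent:

- $K$ is congruence uniform;
- neither $K$ nor $K^{op}$ has a $D$-cycle;
- there is a surjective homomorphism from a finitely generated free lattice onto $K$ all of whose fibres have a least and a greatest element.

This class of finite lattices is closed under sublattices and quotients.

**(F3)** A finite lattice is *extremal* if its length equals both its number of join-irreducibles and its number of meet-irreducibles. Trim lattices are extremal. An extremal semidistributive lattice is trim [TW, Theorem 1.4].

## 3. The lattice property and semidistributivity

In Sections 3 and 4, 𝒞 is a finite category. The proof of the first lemma is in the spirit of Freyd's argument that a small complete category is a preorder.

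**Lemma 3.1.** *Let $a,b\in\mathrm{Wfs}(\mathcal C)$, and let $f=rl$ be an $a$-factorization.*

1. *If $f\in L_b$, then $r\in L_b$.*
2. *If $f\in R_b$, then $l\in R_b$.*

*Proof.* By duality it suffices to prove (1).

Let 𝒟 be the category of factorizations of $f$. Its objects are the pairs $(u,v)$ with $vu=f$. An arrow $(u,v)\to(u',v')$ is an arrow $w$ of 𝒞 with $wu=u'$ and $v'w=v$. This category is finite, with initial object $0=(\mathrm{id},f)$ and terminal object $1=(f,\mathrm{id})$. A factorization in 𝒞 of an arrow of 𝒟 gives a factorization in 𝒟. A lift in 𝒞 for a commutative square of 𝒟 is an arrow of 𝒟. So we may factor and lift inside 𝒟.

Put $Y=(l,r)$. Then $0\to Y$ lies in $L_a$, the arrow $r:Y\to1$ lies in $R_a$, and $0\to1$ lies in $L_b$. Choose a $b$-factorization $Y\xrightarrow{\,j\,}F\to1$ of $r$. We will show that $j=\sigma r$ for some $\sigma:1\to F$. Since $\sigma$ is a section of $F\to1$, this makes $r$ a retract of $j$, so $r\in L_b$.

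Among the objects $Z$ that admit an arrow $z:1\to Z$, choose one with $|\mathcal D(Y,Z)|$ maximal. Choose an $a$-factorization of $zr$, and then a $b$-factorization of its right factor:
$$zr:\ Y\xrightarrow{\lambda}T\xrightarrow{\rho}Z,\qquad\qquad \rho:\ T\xrightarrow{\mu}Z'\xrightarrow{\pi}Z.$$

Since $0\to Y$ lifts against $\rho$, every arrow $Y\to Z$ factors through $\rho$, and hence through $\pi$. Thus $\pi_*:\mathcal D(Y,Z')\to\mathcal D(Y,Z)$ is surjective. Since $0\to1$ lifts against $\pi$, there is $z':1\to Z'$ with $\pi z'=z$. By the choice of $Z$, the map $\pi_*$ is therefore bijective. From $\pi\mu\lambda=zr=\pi z'r$ we get
$$\mu\lambda=z'r.$$

Lifting $\lambda$ against $Y\to1$ gives $p:T\to Y$ with $p\lambda=\mathrm{id}$. Lifting $\mu$ against $F\to1$ gives $q:Z'\to F$ with $q\mu=jp$. Hence
$$j=jp\lambda=q\mu\lambda=(qz')r. \qquad∎$$

**Corollary 3.2.** *If $g\in R_a$ and $gh\in R_a$, then $h\in R_a$.*

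*Proof.* Take an $a$-factorization $h=rl$. Then $(gr)l$ is an $a$-factorization of $gh$. By Lemma 3.1(2) we have $l\in R_a$, so $h\in R_a$. ∎

For an arrow $m$, let $m\mathcal C$ be the set of all composites $mu$. It contains an identity exactly when $m$ is a split epimorphism.

**Lemma 3.3.** *Let $m\in R_a$ and $m'\in R_b$ satisfy $m\mathcal C=m'\mathcal C=S$. If $S$ contains a composite of arrows of $L_a\cup L_b$, then $S$ contains an identity.*

*Proof.* Suppose $ul\in S$ with $l\in L_a$. Write $ul=mv$. Lifting gives $h$ with $mh=u$, so $u\in S$. The same holds for $l\in L_b$, using $m'$. Now remove the factors of the given composite one at a time. ∎

Given $a$, $b$ and an arrow $f$, an *alternating factorization* of $f$ is a sequence
$$r_0=f,\qquad r_{i-1}=r_il_i\quad(i\ge1),$$
in which $r_il_i$ is an $a$-factorization for odd $i$ and a $b$-factorization for even $i$.

**Lemma 3.4.** *In any alternating factorization, some $r_k$ lies in $R_a\cap R_b$.*

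*Proof.* By finiteness, $r_i=r_{i+n}$ for some $i\ge1$ and $n\ge2$. After exchanging the names $a$ and $b$ if necessary, we have $r_i\in R_a$ and $r_{i+1}\in R_b$. Put $u=l_{i+1}$ and $v=l_{i+n}\cdots l_{i+2}$. Then
$$r_{i+1}u=r_i,\qquad r_iv=r_{i+1}.$$
Lemma 3.1(2) gives $u\in R_a$. Corollary 3.2 gives $vu\in R_a$ and $uv\in R_b$.

Choose $N\ge1$ such that $e=(uv)^N$ is idempotent. Then $e\in R_b$ and $eu=u(vu)^N\in R_a$. Also $e\mathcal C=eu\mathcal C$, because $e=e^2=eu\,v(uv)^{N-1}$. Since $e$ is a composite of arrows of $L_a\cup L_b$, Lemma 3.3 shows that $e$ is a split epimorphism. An idempotent epimorphism is an identity, so $e=\mathrm{id}$.

The arrows $v$ and $(uv)^{N-1}u$ now exhibit $r_{i+1}$ as a retract of $r_i$. Hence $r_{i+1}\in R_a\cap R_b$. ∎

**Proposition 3.5.** *Wfs(𝒞) is a semidistributive lattice, with*
$$R_{a\vee b}=R_a\cap R_b,\qquad L_{a\wedge b}=L_a\cap L_b.$$
*Every arrow of $L_{a\vee b}$ is a composite of arrows of $L_a\cup L_b$.*

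*Proof.* Let $L$ be the class of arrows that lift against all of $R_a\cap R_b$. It contains $L_a\cup L_b$ and is closed under composition and retracts. By Lemma 3.4, every $f$ can be written
$$f=r_k(l_k\cdots l_1)\quad\text{with } r_k\in R_a\cap R_b.$$
So $(L,R_a\cap R_b)$ is a weak factorization system, and it is clearly the join of $a$ and $b$. Meets are dual.

If $f\in L_{a\vee b}$, then all $r_i$ lie in $L_{a\vee b}$ by Lemma 3.1(1). So $r_k$ is invertible, which proves the last assertion.

Now suppose $c\wedge a=c\wedge b=d$, and let $f\in L_c\cap L_{a\vee b}$. In an alternating factorization of $f$, all $r_i$ lie in $L_c$ by Lemma 3.1(1). Some $r_k$ is invertible, so $r_k\in L_d$. If $r_i\in L_d\subseteq L_a\cap L_b$, then $r_{i-1}=r_il_i$ lies in $L_a$ or in $L_b$. It also lies in $L_c$, hence in $L_d$. By descending induction, $f\in L_d$.

Thus $c\wedge(a\vee b)=d$. The other semidistributive law follows by applying this to $\mathcal C^{op}$. ∎

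## 4. Congruence uniformity

We borrow a term from the theory of torsion classes [DIRRT]. A *brick* of a join-irreducible $x\in\mathrm{Wfs}(\mathcal C)$ is a non-invertible arrow in $L_x\cap R_{\kappa(x)}$.

**Lemma 4.1.** *Every join-irreducible $x$ has a brick. If $f$ is a brick of $x$, then $f\in L_a$ if and only if $x\le a$.*

*Proof.* Take an arrow in $L_x\setminus L_{\kappa(x)}$ and a $\kappa(x)$-factorization $rl$ of it. Then $r$ is not invertible, and $r\in L_x$ by Lemma 3.1. So $r$ is a brick.

Let $f$ be a brick of $x$. Clearly $x\le a$ implies $f\in L_a$. If $x\not\le a$, then $x\wedge a\le x_*\le\kappa(x)$. In that case $f\in L_a$ would give $f\in L_{\kappa(x)}\cap R_{\kappa(x)}$, so $f$ would be invertible. ∎

We use the relations $A$ and $B$ of Jónsson and Nation on join-irreducibles (see [FJN]):
$$x\,A\,z\iff z<x\le z\vee\kappa(z),\qquad\qquad z\,B\,y\iff y\wedge\kappa(y)\le\kappa(z)<\kappa(y).$$
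The next lemma is standard. We include its proof.

**Lemma 4.2.** *If $x\,D\,y$ in a finite semidistributive lattice, then there is a join-irreducible $z$ such that ($x=z$ or $x\,A\,z$) and ($z=y$ or $z\,B\,y$).*

*Proof.* Let $x\le y\vee p$ and $x\not\le y_*\vee p$. Choose $m\ge y_*\vee p$ maximal subject to $x\not\le m$. Then $m$ is meet-irreducible and $m^*=m\vee x$. Write $m=\kappa(z)$. By (F1), $z\le x\le z\vee\kappa(z)$.

We have $y\not\le m$, since otherwise $x\le y\vee p\le m$. Together with $y_*\le m$, this gives $y\wedge\kappa(y)=y_*\le\kappa(z)\le\kappa(y)$. ∎

For arrows of 𝒞, write $f\preceq g$ if $f=vgu$ for some $u,v$. This is a preorder. We need the stability property familiar from finite semigroups.

**Lemma 4.3.** *Suppose $g\preceq f$. If $f=gw$, then $g=fc$ for some $c$. If $f=wg$, then $g=df$ for some $d$.*

*Proof.* In the first case write $g=vfu=vg(wu)$. Then $g=v^Ng(wu)^N$ for all $N$. Choose $N\ge1$ with $(wu)^N$ idempotent. Then $g=g(wu)^N=fu(wu)^{N-1}$. The second case is dual. ∎

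**Lemma 4.4.** *Let $f$ be a brick of $x$.*

1. *If $x\,A\,z$, then $z$ has a brick $f'\succeq f$ such that either $f'\not\preceq f$, or both $f$ and $f'$ are split epimorphisms.*
2. *If $x\,B\,z$, the same holds with split monomorphisms in place of split epimorphisms.*

*Proof.* (1) Take a $\kappa(z)$-factorization $f=r_1l$, and then a $z$-factorization $r_1=r_2g$.

Since $z\le x$, we have $x\not\le\kappa(z)$. By Lemma 4.1, $f\notin L_{\kappa(z)}$, so $r_1$ is not invertible. Lemma 3.1 gives $r_1\in L_x$ and $g\in L_z\cap R_{\kappa(z)}$. If $g$ were invertible, then
$$r_1\in R_z\cap R_{\kappa(z)}=R_{z\vee\kappa(z)}\subseteq R_x,$$
and $r_1$ would be invertible. So $g$ is a brick of $z$, and $f\preceq r_1\preceq g$. If $g\not\preceq f$, take $f'=g$.

Suppose instead that $g\preceq f$. By Lemma 4.3, $r_1=fc$ and $g=dr_1$ for some $c,d$. Since $z\le x_*\le\kappa(x)$, the arrow $g$ lifts against $f$. Applied to the square $fc=r_2g$, this gives $h$ with $fh=r_2$. Therefore
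$$f\mathcal C\subseteq r_1\mathcal C\subseteq r_2\mathcal C\subseteq f\mathcal C.$$

This common set contains $f$. As $x\le z\vee\kappa(z)$, Proposition 3.5 shows that $f$ is a composite of arrows of $L_z\cup L_{\kappa(z)}$. Apply Lemma 3.3 to $r_1\in R_{\kappa(z)}$ and $r_2\in R_z$. It shows that $f$ and $r_1$ are split epimorphisms.

Now $r_2dr_1=r_2g=r_1$ forces $r_2d=\mathrm{id}$. So $r_1$ is a retract of $g$, and $r_1\in L_z$. Thus $r_1$ is a brick of $z$, and we take $f'=r_1$.

(2) Passing to $\mathcal C^{op}$ reverses the lattice and preserves $\preceq$. The join-irreducibles of the reversed lattice are the elements $\kappa(x)$, and the bricks of $\kappa(x)$ there are the bricks of $x$. The relation $x\,B\,z$ says exactly that $\kappa(x)\,A\,\kappa(z)$ in the reversed lattice. So (2) is (1) for $\mathcal C^{op}$. ∎

**Proof of Theorem A(1).** By Proposition 3.5, (F2) and duality, it remains to show that Wfs(𝒞) has no $D$-cycle.

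By Lemma 4.2, a $D$-cycle gives an infinite periodic sequence $x_0,x_1,\dots$ of join-irreducibles in which each step is of type $A$ or $B$. We assign the types periodically. Both types occur, since an $A$-step strictly decreases $x$ and a $B$-step strictly increases $\kappa(x)$.

Start from a brick of $x_0$ and apply Lemma 4.4 repeatedly. This gives bricks $f_i$ of $x_i$ with $f_0\preceq f_1\preceq\cdots$. By finiteness, $f_{i+1}\preceq f_i$ for all large $i$. Choose a large $i$ such that the step into $x_i$ has type $A$ and the step out of $x_i$ has type $B$. Then $f_i$ is both a split epimorphism and a split monomorphism. So it is invertible, a contradiction. ∎

## 5. Trimness and sharpness

**Proof of Theorem A(2).** Let 𝒞 be a finite EI category. Its arrow category is also EI. Hence a retract of an arrow is isomorphic to that arrow. Moreover, the isomorphism classes of non-invertible arrows form a poset $\Omega$, with $[f]\le[g]$ when there is a commutative square from $f$ to $g$. Put $N=|\Omega|$.

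Let $U$ be an up-set of $\Omega$. Let $L$ consist of the isomorphisms and the arrows with class in $U$. Let $R$ consist of the isomorphisms and the arrows with class in $\Omega\setminus U$. Both classes are closed under retracts, and every arrow lies in one of them. There is no commutative square from a non-invertible arrow of $L$ to a non-invertible arrow of $R$. So $(L,R)$ is a weak factorization system. A maximal chain of up-sets therefore gives a chain of length $N$ in Wfs(𝒞).

By Lemma 4.1, distinct join-irreducibles have non-isomorphic bricks, so there are at most $N$ join-irreducibles. The length of a finite lattice is at most its number of join-irreducibles, so both equal $N$. By (F1) there are also $N$ meet-irreducibles. The lattice is extremal, hence trim by (F3). ∎

**Example 5.1 (a finite category whose lattice is not trim).** Consider the path algebra over $\mathbb F_2$ of the quiver $1\rightleftarrows2$, modulo all paths of length two. Its indecomposable modules are the simples $S_1,S_2$ and the projectives $P_1,P_2$. Here $P_i$ has length two, top $S_i$ and socle $S_{3-i}$. Let 𝒞 be the full subcategory on $0,S_1,S_2,P_1,P_2$. It is finite, and closed under submodules up to isomorphism.

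A torsion pair $(\mathcal T,\mathcal F)$ of modules gives a weak factorization system on 𝒞:
$$L=\{f:\operatorname{coker}f\in\mathcal T\},\qquad R=\{f\text{ injective}:\operatorname{coker}f\in\mathcal F\}.$$
Indeed, both classes are closed under retracts, and lifting follows from $\mathrm{Hom}(\mathcal T,\mathcal F)=0$. An arrow factors through the preimage of the torsion submodule of its cokernel.

Let $a_i<b_i$ be the systems given by the torsion classes $\operatorname{add}S_i\subset\operatorname{add}(S_i\oplus P_i)$. The only non-invertible arrow in $L_{b_i}\cap R_{a_i}$ is $0\to P_i$. Choose $x_i$ minimal with $x_i\le b_i$ and $x_i\not\le a_i$. Then $x_i$ is join-irreducible and $a_i\le\kappa(x_i)$. So the only brick of $x_i$ is $0\to P_i$, and $x_1\ne x_2$. There are nonzero maps $P_1\to P_2$ and $P_2\to P_1$, so neither brick lifts against the other. Hence
$$x_1\not\le\kappa(x_2)\quad\text{and}\quad x_2\not\le\kappa(x_1).$$

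Suppose the lattice were extremal. At each step $c<c'$ of a longest chain, exactly one join-irreducible would lie below $c'$ but not below $c$. Say $x_2$ enters at the step $c<c'$, and $x_1$ enters earlier. Then $(x_2)_*\le c$, so $x_1\le c\le\kappa(x_2)$. This is a contradiction, so Wfs(𝒞) is not trim.

**Example 5.2 (finiteness is needed).** On the chain $\mathbb N\cup\{\infty\}$ consider the following three weak factorization systems. We list only the non-identity arrows.

- $R_{\rm fin}=\{i\to j: j<\infty\}$, with left class $\{i\to\infty\}$.
- For $\varepsilon=0,1$: $R_\varepsilon=\{i\to j: i\equiv\varepsilon \bmod 2\}$, with left class $\{i\to i+1: i\not\equiv\varepsilon\bmod 2\}$.

For each $\varepsilon$, every arrow is a composite of arrows of $R_{\rm fin}\cup R_\varepsilon$. But $R_0\cap R_1$ contains only identities, and $R_{\rm fin}$ is not the class of all arrows. So semidistributivity fails.

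## 6. The converse

We return to the order by right classes. A *transfer system* on a finite lattice $P$ is a reflexive and transitive relation $R$ contained in $\le$, such that $(p,q)\in R$ and $w\le q$ imply $(p\wedge w,w)\in R$. These are exactly the right classes of weak factorization systems on $P$ [FOOQW, Theorem 4.13]. In Trs($P$), meet is intersection and join is the transitive closure of the union [LR].

Fix a finite set $X$ of variables. Lattice terms in $X$ are compared in the free lattice $F(X)$. A variable has depth $0$. The depth of $t\vee t'$ or $t\wedge t'$ is one more than the larger of the depths of $t$ and $t'$.

A *model* is a finite distributive lattice $P$ with a transfer system $R_x$ for each $x\in X$. Each term $t$ then has a value $R_t\in\mathrm{Trs}(P)$. A *morphism* of models is any function $P\to P'$ that carries $R_x$ into $R'_x$ for every $x$. By induction on $t$:

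> (∗) A morphism carries $R_t$ into $R'_t$ for every term $t$.

A product of models, with componentwise relations, is a model. The projections are morphisms. So are the inclusions of one factor obtained by fixing the other coordinates.

The induction in the next lemma follows the pattern of Whitman's solution of the word problem for free lattices.

**Lemma 6.1.** *For every term $s$ and every $d\ge0$ there is a model with $0\neq1$ in which $(0,1)\in R_s$, and $(0,1)\notin R_t$ for every term $t$ of depth at most $d$ with $s\not\le t$.*

*Proof.* Fix $d$ and induct on $s$.

*Variables.* If $s=x$, take $P=\{0<1\}$, with $R_x$ the full order and all other $R_y$ trivial. Induction on $t$ shows that $(0,1)\in R_t$ implies $x\le t$.

In the other two cases, let $(P_i,R^i)$ be a model for $s_i$, for $i=1,2$.

*Joins.* If $s=s_1\vee s_2$, take $P_1\times P_2$. By (∗), the relation $(0,0)\le(1,0)$ lies in $R_{s_1}$ and the relation $(1,0)\le(1,1)$ lies in $R_{s_2}$. So the pair (bottom, top) lies in $R_s$. If it lies in $R_t$, where $t$ has depth at most $d$, then projecting gives $s_1\le t$ and $s_2\le t$. Hence $s\le t$.

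*Meets.* Let $s=s_1\wedge s_2$. Let $Q_i\subseteq P_i^{d+1}$ be the sublattice of tuples of the form $(1,\dots,1,p,0,\dots,0)$. It is a stack of $d+1$ copies of $P_i$. Let $m_i^k\in Q_i$ consist of $k$ ones followed by zeros. This element is comparable with every element of $Q_i$.

Put $Q=Q_1\times Q_2$ and $m^k=(m_1^k,m_2^k)$. An element $q=(q_1,q_2)$ of $Q$ has coordinates $q_{i,k}\in P_i$. Define
$$S_x=\{(q,q'):(q_{i,k},q'_{i,k})\in R^i_x\text{ for all }i,k\},$$
$$U_x=\{q:\text{there is }i\text{ such that }(0,q_{i,k})\in R_x^i\text{ for all }k\}.$$
Then $(Q,S)$ is a model, and its coordinate projections are morphisms. The set $U_x$ is a down-set. Also, $q\in U_x$ and $(q,q')\in S_x$ imply $q'\in U_x$.

Let $P$ be $Q$ with a new least element $\bot$ adjoined. It is distributive. By the two properties of $U_x$, the relation
$$R_x=S_x\cup\{(\bot,q):q\in U_x\cup\{\bot\}\}$$
is a transfer system on $P$. For every term $t$, the restriction of $R_t$ to $Q$ is $S_t$, because an increasing chain that starts in $Q$ stays in $Q$. Put $U_t=\{q\in Q:(\bot,q)\in R_t\}$. This is a down-set of $Q$, since $R_t$ is a transfer system. The top element of $P$ is $m^{d+1}$.

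The element $(m_1^0,m_2^{d+1})$ lies in every $U_x$, hence in every $U_t$. Apply (∗) to the inclusions of the successive copies of $P_1$ in $Q_1\times\{m_2^{d+1}\}$. This shows that $R_{s_1}$ relates $(m_1^0,m_2^{d+1})$ to $m^{d+1}$. So $m^{d+1}\in U_{s_1}$. Symmetrically $m^{d+1}\in U_{s_2}$. Hence $(\bot,m^{d+1})\in R_s$.

It remains to prove the following claim, whose case $k=d$ finishes the proof.

> If $0\le k\le d$, and $t$ has depth at most $k$, and $s\not\le t$, then $m^{k+1}\notin U_t$.

Note first that $s\not\le t$ implies $s_i\not\le t$, so $(0,1)\notin R_t^i$ for both $i$. We induct on $k$.

- If $t$ is a variable, the claim follows from the definition of $U_x$, since the first coordinate of each $m_i^{k+1}$ is $1$.
- If $t=t'\wedge t''$, then $s\not\le t'$, say. By induction $m^k\notin U_{t'}$. So $m^{k+1}\notin U_{t'}$, and $U_{t'}\supseteq U_t$.
- If $t=t'\vee t''$, then $s\not\le t'$ and $s\not\le t''$. Suppose $m^{k+1}\in U_t$. There is a chain from $\bot$ to $m^{k+1}$ with steps in $R_{t'}\cup R_{t''}$. Its first element $q\ne\bot$ satisfies $q\in U_{t'}\cup U_{t''}$ and $(q,m^{k+1})\in S_t$. By induction $q\not\ge m^k$, so $q_i<m_i^k$ for some $i$. Then $q_{i,k+1}=0$. Projecting to this coordinate gives $(0,1)\in R_t^i$, a contradiction. ∎

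**Lemma 6.2.** *Given finitely many pairs of terms $s_j\not\le t_j$, there are $n$ and a homomorphism $\varphi:F(X)\to\mathrm{Trs}(B_n)$ with $\varphi(s_j)\not\le\varphi(t_j)$ for all $j$.*

*Proof.* For each $j$, Lemma 6.1 gives a model in which $R_{s_j}\not\subseteq R_{t_j}$. By (∗), this non-inclusion persists in any model that has the given model as a retract. So all the non-inclusions hold in the product $P$ of these models.

Since $P$ is distributive, it is a sublattice of some $B_n$ with the same bottom and top. Let $\rho(u)$ be the greatest element of $P$ below $u\in B_n$. The map $\rho$ preserves meets. Therefore
$$R'_x=\{(u,v):u\le v,\ (\rho u,\rho v)\in R_x\}$$
is a transfer system on $B_n$. The inclusion and $\rho$ exhibit $P$ as a retract of this model. Take $\varphi(t)=R'_t$. ∎

**Proof of Theorem B.** The statement on identities is the case of one pair in Lemma 6.2. The implication (2)⇒(3) is trivial, and (3)⇒(1) follows from Theorem A and (F2).

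Assume (1). By (F2) there is a surjective homomorphism $h:F(X)\to K$ whose fibre over each $a\in K$ has a least element $\beta(a)$ and a greatest element $\alpha(a)$. If $a\not\le b$, then $\beta(a)\not\le\alpha(b)$. Apply Lemma 6.2 to these finitely many pairs to obtain $\varphi$. If $\varphi(s)\le\varphi(t)$, then
$$\varphi(\beta(hs))\le\varphi(s)\le\varphi(t)\le\varphi(\alpha(ht)),$$
so $h(s)\le h(t)$. Thus $h$ factors through the sublattice $\varphi(F(X))$ of Trs($B_n$), which proves (2). ∎

## 7. Boolean lattices

Order the pairs $(A,B)$ with $A\subseteq B\subseteq[n]$ componentwise. The map $(A,B)\mapsto 1_A+1_B$ identifies this poset with $\{0,1,2\}^n$. Let $V$ be the set of pairs with $A\ne B$.

A set $S\subseteq V$ is *elevating* if $B\subseteq C$ whenever $(A,B)<(C,D)$ are both in $S$. In particular, every antichain of $V$ is elevating. Luo and Rognerud [LR] give a bijection between Trs($B_n$) and the elevating sets, under which the number of lower covers equals the size of the set. So $c_n$ is the largest size of an elevating set.

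We cover each elevating set by $n$ weighted antichains. To these we apply the following symmetrization principle, which goes back to Kleitman, Edelberg and Lubell [KEL] and to Freese [Fr].

**Lemma 7.1.** *Let a group act by automorphisms on a finite poset with positive invariant weights. Then some antichain of maximum weight is invariant.*

*Proof.* Let $I$ and $J$ be antichains of maximum weight. The antichains $\max(I\cup J)$ and $\min(I\cup J)$ together cover $I\cup J$, and both contain $I\cap J$. So their weights add up to at least the sum of the weights of $I$ and $J$. Hence both have maximum weight.

By iteration, the maximal elements of the union of all maximum-weight antichains form an antichain of maximum weight. This antichain is invariant. ∎

For $1\le k\le n$ put
$$w_k=\frac{n!}{k!\,\lfloor (n-k)/2\rfloor!\,\lceil (n-k)/2\rceil!},\qquad W=\max\Big\{\sum_{k\text{ odd}}w_k,\ \sum_{k\text{ even}}w_k\Big\},$$
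where both sums are over $1\le k\le n$.

**Lemma 7.2.** *If $E\subseteq[n]$ contains no two consecutive integers, then $\sum_{k\in E}w_k\le W$.*

*Proof.* The ratio $w_{k+1}/w_k=\lceil (n-k)/2\rceil/(k+1)$ is decreasing in $k$. So the sequence is unimodal. Let $\mu$ be a mode.

Suppose $k<k'$ are successive members of $E$ with $k'-k\ge3$. If $k<\mu$, replace $k$ by $k+1$. Otherwise replace $k'$ by $k'-1$. This preserves the hypothesis, does not decrease the weight, and strictly decreases $\sum_{k\in E}|k-\mu|$. When the process stops, all members of $E$ have the same parity. ∎

**Proposition 7.3.** *We have $c_n=W$.*

*Proof.* The pairs in $V$ with $|A|+|B|=n$ form an antichain of size $\sum_{k\equiv n}w_k$, where the congruence is modulo $2$. Those with $|A|+|B|=n-1$ form an antichain of size $\sum_{k\not\equiv n}w_k$. This gives the known bound $c_n\ge W$.

For the upper bound, let $V_i=\{(A,B)\in V:i\in B\setminus A\}$. Give $(A,B)$ the weight $1/|B\setminus A|$. For every $S\subseteq V$,
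$$|S|=\sum_{i=1}^n\mathrm{weight}(S\cap V_i).$$
If $S$ is elevating, then each $S\cap V_i$ is an antichain. Indeed, $(A,B)<(C,D)$ in $S\cap V_i$ would give $i\in B\subseteq C$, whereas $i\notin C$. It therefore suffices to show that every antichain of $V_i$ has weight at most $W/n$.

By Lemma 7.1 we may assume that the antichain is invariant under the permutations of $[n]$ fixing $i$. The orbits in $V_i$ are indexed by $(a,b)=(|A|,|B|)$. With $k=b-a$, the orbit $(a,b)$ has weight
$$\frac1k\cdot\frac{(n-1)!}{a!\,(k-1)!\,(n-b)!}=\frac1n\cdot\frac{n!}{a!\,k!\,(n-b)!}\le\frac{w_k}{n}.$$

If $a\le a'$ and $b\le b'$, then the orbits $(a,b)$ and $(a',b')$ contain comparable elements. To see this, take $A$ and $B\setminus\{i\}$ to be initial segments of $[n]\setminus\{i\}$ in both orbits. So two distinct orbits in our antichain satisfy $a<a'$ and $b>b'$, up to exchanging them. Their values of $k$ then differ by at least $2$. Lemma 7.2 gives the bound $W/n$. ∎

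**Proof of Theorem C.** By Proposition 7.3, $c_n$ is the size of the larger of the two antichains in the first paragraph of its proof. For odd $n$ their sizes are $T_n$ and at most $T'_n\le T_n$, so $c_n=T_n$.

For even $n$ their sizes are $T_n-\binom n{n/2}$ and $T'_n$. So we must compare $\binom n{n/2}$ with
$$\delta_n=T_n-T'_n=\frac1{2\pi}\int_0^{2\pi}(1+2\cos\theta)^n(1-\cos\theta)\,d\theta .$$
For $n=2,4,6,8$ we have $\delta_n=1,3,15,91$ and $\binom n{n/2}=2,6,20,70$. By the Cauchy–Schwarz inequality, $\delta_{n+2}/\delta_n$ is nondecreasing along even $n$. So this ratio exceeds $4$ for $n\ge6$. The corresponding ratio of central binomial coefficients is less than $4$. Hence $\delta_n>\binom n{n/2}$ for all even $n\ge8$. This proves the formula for $c_n$.

We now count. Subsets of elevating sets are elevating, so
$$\log_2|\mathrm{Trs}(B_n)|\ge c_n\ge T_n-\binom n{\lfloor n/2\rfloor}.$$

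For the upper bound, let $V'=\{(A,B)\in V:|A|<n/2<|B|\}$. If $S$ is elevating, then $S\cap V'$ is an antichain, since $B\subseteq C$ is impossible when $|B|>n/2>|C|$. Also
$$|V\setminus V'|\le2\sum_{b\le n/2}\binom nb2^b\le4\cdot2^{n/2}\binom n{\lfloor n/2\rfloor}=O\big(8^{n/2}/\sqrt n\big).$$
Let $\alpha_n$ be the number of antichains in $\{0,1,2\}^n$. It follows that
$$\log_2|\mathrm{Trs}(B_n)|\le\log_2\alpha_n+O\big(8^{n/2}/\sqrt n\big).$$

By a theorem of Jenssen, Park and Sarantis [JPS, Theorem 1.2],
$$\log_2\alpha_n=T_n+O\Big(n^{-1/2}\big(\tfrac{1+2\sqrt2}{2}\big)^n\Big).$$
Thus $\log_2|\mathrm{Trs}(B_n)|=T_n+O(8^{n/2}/\sqrt n)$. Since $T_n=\Theta(3^n/\sqrt n)$, this is the stated estimate. ∎

## References

[ABB+] K. Adamyk, S. Balchin, M. Barrero, S. Scheirer, N. Wisdom, V. Zapata Castro, *On minimal bases in homotopical combinatorics*, arXiv:2506.11159.

[Day] A. Day, *Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices*, Canad. J. Math. 31 (1979).

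[DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond τ-tilting theory*, arXiv:1711.01785.

[FHP] A. Fargo, C. Hazel, D. Platt, *Transfer systems on trees and opposite posets*, arXiv:2609.32009.

[FJN] R. Freese, J. Ježek, J. B. Nation, *Free Lattices*, Math. Surveys and Monographs 42, AMS, 1995.

[FOOQW] E. Franchere, K. Ormsby, A. Osorno, W. Qin, R. Waugh, *Self-duality of the lattice of transfer systems via weak factorization systems*, arXiv:2102.04415.

[Fr] R. Freese, *An application of Dilworth's lattice of maximal antichains*, Discrete Math. 7 (1974).

[JPS] M. Jenssen, J. Park, M. Sarantis, *On the number of antichains in $\{0,1,2\}^n$*, arXiv:2601.07650.

[KEL] D. Kleitman, M. Edelberg, D. Lubell, *Maximal sized antichains in partial orders*, Discrete Math. 1 (1971).

[LR] Y. Luo, B. Rognerud, *On the lattice of the weak factorization systems on a finite lattice*, arXiv:2410.06182.

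[SW] L. Santocanale, F. Wehrung, *Sublattices of associahedra and permutohedra*, arXiv:1103.3488.

[TW] H. Thomas, N. Williams, *Rowmotion in slow motion*, Proc. London Math. Soc. 119 (2019).
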